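# Central non-vanishing of Hilbert modular $L$-functions over varying totally real fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove positive-proportion non-vanishing for Hilbert newforms when the base field varies, with no bound on its degree. The weight and the squarefree level may vary as well. At level one and parallel weight two, as the root discriminant grows, asymptotically at least $1/3$ of the central values are non-zero if the degree is even, and at least $19/27$ of the central derivatives are non-zero if it is odd. The average order of vanishing is bounded by an absolute constant. We deduce rank bounds for Jacobians of Shimura curves whose constants do not depend on the field. The proof uses a truncated relative trace formula, a Clifford-type count of lattice points, and the recent zero-free half-plane for Dedekind zeta functions.

**MSC:** 11F41, 11F67, 11F72, 11G40.

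## 1. Introduction and results

Let $F$ be a totally real field of degree $d$ and discriminant $D$. Choose an even integer $k_v\ge2$ for each real place, and a squarefree ideal $\mathfrak q$, possibly $\mathcal O_F$. For each $v\mid\mathfrak q$ choose an unramified character $\chi_v$ of $F_v^\times$ with $\chi_v^2=1$. Let $\Pi$ be the finite set of cuspidal representations of $\mathrm{PGL}_2(\mathbb A_F)$ that are discrete series of weight $k_v$ at the real places, equal to $\mathrm{St}\otimes\chi_v$ at $v\mid\mathfrak q$, and unramified elsewhere. These are the Hilbert newforms of level $\mathfrak q$ with prescribed Atkin–Lehner signs. They share the root number
$$\varepsilon=\prod_{v\mid\infty}(-1)^{k_v/2}\prod_{v\mid\mathfrak q}(-\chi_v(\varpi_v)).$$
Put $q=N\mathfrak q$, $k=\prod k_v$, and
$$Q=D^2qk^2,\qquad Y=Dqk^{1/2},\qquad \theta=\frac{\log Y}{\log Q}\in[\tfrac14,1].\tag{1}$$
Up to a factor $e^{O(d)}$, $Q$ is the analytic conductor. In the following statements no constant depends on $F$, on $d$, on the weight or on the level.

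**Theorem 1.** *For every $\delta>0$ there is $C_\delta$ such that, if $Q^{1/d}\ge C_\delta$ and $\varepsilon=+1$, then*
$$\frac{|\{\pi\in\Pi:\ L(1/2,\pi)\ne0\}|}{|\Pi|}\ge\frac{\theta}{1+\theta}-\delta .$$

**Theorem 2.** *For every $\delta>0$ there is $C_\delta$ such that, if $Q^{1/d}\ge C_\delta$ and $\varepsilon=-1$, then*
$$\frac{|\{\pi\in\Pi:\ L'(1/2,\pi)\ne0\}|}{|\Pi|}\ge1-\frac1{(1+\theta)^3}-\delta .$$

**Theorem 3.** *There is an absolute constant $C$ such that, if $Q^{1/d}\ge C$, then*
$$\sum_{\pi\in\Pi}\operatorname{ord}_{s=1/2}L(s,\pi)\le C|\Pi|.$$

At level one and parallel weight two, $\theta\to1/2$ as $D^{1/d}\to\infty$. This gives the constants $1/3$ and $19/27$.

**Corollary 1.** *Take a quaternion algebra over $F$ of discriminant $\mathfrak q$, split at exactly one real place. Let $J$ be the Jacobian of the Shimura curve attached to its projective unit group and a maximal order. If $(D^2q)^{1/d}$ exceeds an absolute constant, then*
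$$\operatorname{rank}J(F)\ge0.35\dim J,\qquad \operatorname{ord}_{s=1}L(J,s)\le C\dim J.$$
*If $\mathfrak q=\mathcal O_F$, one may replace $0.35$ by $0.7$. Otherwise $J$ has a quotient of dimension at least $0.16\dim J$ with finitely many $F$-points.*

**Remark 1.** Suppose $F$ is fixed. When only the level grows, Theorems 1 and 2 give $1/2$ and $7/8$. These are the constants of Iwaniec–Sarnak [IS] and Kowalski–Michel–VanderKam [KMV] over $\mathbb Q$, and of Trotabas [T] over $F$ at prime level. When only the weight grows, Theorem 1 gives the constant $1/5$ of Balkanova–Frolenkov [BF]. Theorem 3 for $J_0(q)$ is due to Kowalski–Michel [KM].

The closest earlier work is that of Wei–Yang–Zhao [WYZ]. They treat weight and level together over a fixed field, for $k_v\ge4$ and $\mathfrak q$ prime or trivial, and obtain the uniform proportion $1/100$. The implied constants in [T] and [WYZ] depend on $F$. We know of no earlier positive-proportion result for these families as $D\to\infty$.

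**Remark 2.** We use one recent preprint. Building on [O], Cureton and Thorner [CT, Theorem 1.1] prove that $\zeta_K(s)\ne0$ for $\Re s>31/32$, for every number field $K$. We need only that, for some fixed $0<r\le1/32$,
$$(s-1)\zeta_F(s)\neq0\quad\text{for }|s-1|<r.\tag{Z}$$
Without [CT], our results hold for all fields satisfying (Z), with constants depending on $r$.

**Remark 3.** The expected proportion in Theorems 1 and 2 is $1$, which we do not reach. Families with $Q^{1/d}$ bounded, such as level one and weight two in a class field tower, are not covered once that bound is below our thresholds.

We follow Selberg's method of mollified moments, in the form developed in [IS], [KMV] and [T]. Theorem 1 rests on the following statement, in which the Euler factors at $\mathfrak q\infty$ are omitted.

**Proposition 1.** *Let $\varepsilon=+1$, $0<\delta<1/20$ and $\Delta=\theta-2\delta$. Let $P$ be real, with $P(0)=P'(0)=0$ and $P''\in C_c^\infty(0,1)$. For the weights $w_\pi$ and the mollifier $\mathrm M_0(\pi)$ of Section 7, as $Q^{1/d}\to\infty$,*
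$$\sum_\pi w_\pi L(\tfrac12,\pi)\mathrm M_0(\pi)=P'(1)+o(1),$$
$$\sum_\pi w_\pi L(\tfrac12,\pi)^2\mathrm M_0(\pi)^2=P'(1)^2+\frac1\Delta\int_0^1P''^2+o(1).$$

As in [WYZ], the moments come from relative trace formulas in the sense of Jacquet [J]. Three difficulties are specific to our setting.

- The off-diagonal terms are indexed by points of ideals in boxes too small for Poisson summation. An analogue of Clifford's theorem counts them, and allows a mollifier of length almost $Y^{1/2}$.
- The natural test functions are not integrable in weight two or at $\mathfrak q$. We truncate them using the spectral gap.
- Absolutely convergent Euler products can be as large as $e^{cd}$. A Gaussian factor in the mollifier absorbs them.

**Organisation.** Sections 2 and 3 fix notation, and Section 4 constructs the kernel. Sections 5 and 6 compute the two twisted moments. Sections 7, 8 and 9 prove weighted forms of Theorems 1, 2 and 3. Section 10 passes to the natural average, using a density estimate proved in the appendix.

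## 2. Notation and background

### 2.1 Asymptotic conventions

It suffices to argue along a sequence of families with $Q^{1/d}\to\infty$, and $o(\cdot)$ refers to this sequence. Implied constants never depend on the family. Put $\mathcal L=\log Q$, and write $A\preccurlyeq B$ for $|A|\le Q^{o(1)}B$. Let $S$ be the set of places dividing $\mathfrak q\infty$.

At most $d$ prime ideals lie above a rational prime. Hence $|S|\le d+dz+\mathcal L/\log z$ for every $z\ge2$, so $|S|=o(\mathcal L)$ and $C^{|S|}\preccurlyeq1$. For the same reason, $\zeta_F(1+\eta)\le C_\eta^d$, and the divisor function satisfies $\tau(\mathfrak n)\le C_\eta^dN\mathfrak n^\eta$. Thus there are $\preccurlyeq X$ ideals of norm at most $X\le Q^{O(1)}$. By Minkowski's bound, the narrow class number satisfies $h_F^+\preccurlyeq D^{1/2}$.

The forms in $\Pi$ satisfy the Ramanujan bound [Bl]. Every $L$-function used below has degree $O(d)$ over $\mathbb Q$ and analytic conductor $Q^{O(1)}$. If its pole at $1$ has order $m$, the Phragmén–Lindelöf principle gives, for fixed $\eta>0$,
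$$\Big(\frac{s-1}{s+3}\Big)^mL(s)\preccurlyeq\big(Q(2+|s|)^d\big)^{O(1+\eta-\Re s)}\qquad(-2\le\Re s\le1+\eta).\tag{2}$$

From now on $\zeta(s)$, $L(s,\pi)$ and $L(s,\mathrm{Ad}\,\pi)$ denote Euler products over the places of $F$ outside $S$. Ideals are integral and prime to $\mathfrak q$.

### 2.2 Geometry of $F$

For an idele $a$, let $n(a)$ be the number of $x\in F$ with $|x|_v\le|a|_v$ for all $v$. We call this region a box of size $|a|$.

**Lemma 1.** *We have*
$$n(a)\le3^d\max(1,|a|),\tag{3}$$
$$n(a)\preccurlyeq1+|a|^{1/2}+|a|D^{-1/2}.\tag{4}$$
*Up to a factor $2^d$, the same bounds hold for any adelic translate of the box.*

The term $|a|^{1/2}$ is that of Groenewegen's arithmetic Clifford theorem [Gr]. We give a direct proof in order to control the dependence on $d$.

*Proof.* The last assertion follows by taking differences. Rescale the real components so that $|a|=1$. Let $n(R)$ be the count when all real radii are multiplied by $R$, so that the box has size $R^d$.

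Cutting each real interval into pieces and taking differences gives $n(R)\le(3R/R')^dn(R')$ for $R\ge R'$. With the product formula, the same argument gives $n(R)\le(3R)^d$ for $R\ge1$. This is (3).

If $R^d\ge D$, apply Poisson summation with the majorant $(\sin\xi/\xi)^2$, $\xi=\pi x/(2R|a|_v)$, at each real place. The dual box has size less than $1$, so only the zero frequency survives. Thus $n(R)\le5^dR^dD^{-1/2}$.

It remains to treat $1\le R\le D^{1/d}$. Fix an integer $b\ge2$, and let $m\geq1$ be an integer. The box of radius $bR$ contains at least $n(bR)/n(2R)$ points $x$ whose mutual differences lie outside the box of radius $2R$. The translates by $mx$ of the box of radius $mR$ are disjoint. Therefore
$$\frac{n(bR)}{n(2R)}\le\frac{n((b+1)mR)}{n(mR)}.$$
With $g_i=\log n(b^i)$, this gives $g_{i+1}-g_i\le g_{j+1}-g_j+2d\log6$ for $i\le j$. Averaging increments, we get $g_i\le(i/J)g_J+O(d)$ for $0\le i\le J$.

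Take the least $J\ge1$ with $b^{Jd}\ge D$. The Poisson bound gives $g_J\le\frac12Jd\log b+O(d\log b)$. Keeping the accumulated error $O(dJ)$ from the increments, we obtain
$$g_i\le\tfrac12id\log b+O\big(d\log b+\log D/\log b\big)\qquad(0\le i\le J).$$
More precisely, the averaging inequality used here is
$$(g_i-g_0)/i\le(g_J-g_0)/J+2d\log6,$$
so its $O(d)$ error is per increment. Since $b$ is arbitrary, $n(R)\preccurlyeq R^{d/2}$. ∎

### 2.3 The zeta function of $F$

This is the only place where (Z) is used. Put $\alpha=r/10$ and $g(s)=\log(s\zeta(1+s))$. Put $\mathcal Z(s)=s\zeta(1+s)/\operatorname{res}_{1}\zeta$.

**Lemma 2.** *We have $g(s)=o(\mathcal L)$ for $|s|\le r/2$. Moreover:*

*(a) $\zeta_F(1+1/\mathcal L)\preccurlyeq1$.*

*(b) $|\log\mathcal Z(s)|\le o(\mathcal L)|s|$ for $|s|\le r/4$, and $\big|\log|\mathcal Z(s)|\big|\le o(\mathcal L)(\Re s+|s|^2)$ for $1/\mathcal L\le\Re s\le1$.*

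*(c) $\sum_{N\mathfrak p\le\mathcal L}N\mathfrak p^{\alpha-1}=o(\mathcal L)$.*

*Proof.* By (Z) and (2), $g$ is holomorphic on $|s|<r$ and satisfies $\Re g\le O(\mathcal L)$ there. At each fixed $s>0$ we have $g(s)=O(d)=o(\mathcal L)$. By Borel–Carathéodory, $g/\mathcal L$ is bounded on $|s|\le0.8r$. By Vitali's theorem it tends to $0$ on smaller discs, together with its derivatives. This gives (a).

For $|s|\le r/4$, (b) follows from Taylor's formula, because $g'(0)$ is real. For larger $|s|$ it follows from (a) and the Euler product.

Cauchy's inequality on the circle $|s-\alpha|=3\alpha$ gives
$$\frac1{j!}\sum_{\mathfrak p}\frac{(\log N\mathfrak p)^{j+1}}{N\mathfrak p^{1+\alpha}}\le\alpha^{-j-1}+o(\mathcal L)(3\alpha)^{-j}.$$
Multiply by $(2\alpha)^j$ and sum over $j\le4\alpha\log\mathcal L$. Since $e^x\le2\sum_{j\le2x}x^j/j!$, the sum in (c) is $O(\mathcal L^{4\alpha})+o(\mathcal L)$. ∎

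### 2.4 Groups and Haar measures

Let $G=\mathrm{PGL}_2$, $n(x)=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $a(t)=\left(\begin{smallmatrix}t&0\\0&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $N$, $T$ and $B=NT$ be the corresponding subgroups. Let $K_v$ be $\mathrm{PSO}(2)$ or $G(\mathcal O_v)$.

At real places we use $dx$ and $dt/|t|$. At finite places $\mathcal O_v$ and $\mathcal O_v^\times$ have volume $1$. On $G(F_v)$ we use $dx\,d^\times t\,dk/|t|$, where $K_v$ has mass $1$. Then $F\backslash\mathbb A_F$ has volume $D^{1/2}$. The image of $d^\times t$ on $F^\times\backslash\mathbb A_F^\times$ under $\log|t|$ is $D^{1/2}\operatorname{res}_1\zeta_F$ times Lebesgue measure, and $\operatorname{res}_1\zeta_F\preccurlyeq1$.

Let $\psi$ be the standard additive character, and let $\partial$ be a finite idele generating the different. Put $\psi_v^0(x)=\psi_v(x/\partial_v)$.

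At a real place, write the entries of $g$ as $g_{ij}$ and put
$$\|g\|_v=\frac12+\frac{\sum g_{ij}^2}{4|\det g|}.$$
When $\det g>0$, this is $\cosh^2(\frac12\mathrm{dist}(i,gi))$.

At $v\mid\mathfrak q$, with residue field of order $q_v$, let $e_0$ be the edge of the Bruhat–Tits tree fixed by the Iwahori subgroup. Put $\|g\|_v=q_v^\ell$, where $\ell$ is the distance between the midpoints of $e_0$ and $ge_0$. Let $\|g\|=\prod_{v\in S}\|g\|_v$. For fixed $\eta>0$ we have $\int_{G(F_S)}\|g\|^{-1-\eta}dg\preccurlyeq1$.

Let $U_v$ be the stabiliser of $e_0$ if $v\mid\mathfrak q$, and $K_v$ otherwise. Define $y_v(g)=|t|_v$ for $g\in N(F_v)a(t)U_v$, and put $y=\prod y_v$.

## 3. Hilbert modular forms and their $L$-functions

For $v\in S$, let $\sigma_v$ be the prescribed local representation. Let $\Phi_v$ be the matrix coefficient of its unit new vector, taken to be of lowest weight when $v$ is real. Put $f_v=d_v\overline{\Phi_v}$, where $d_v=\|\Phi_v\|_2^{-2}$. Let $W_v$ be the same vector in the Kirillov model for $\psi_v^0$. The standard formulas are
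$$|\Phi_v|=\|g\|_v^{-k_v/2}\mathbf 1_{\det>0},\quad d_v=\frac{k_v-1}{4\pi},\quad W_v(t)=\frac{(4\pi t)^{k_v/2}e^{-2\pi t}}{\Gamma(k_v)^{1/2}}\mathbf 1_{t>0}\qquad(v\mid\infty),$$
$$|\Phi_v|=\|g\|_v^{-1},\quad d_v=\frac{q_v-1}2,\quad W_v(t)=(1-q_v^{-2})^{1/2}\chi_v(t)|t|\mathbf 1_{|t|\le1}\qquad(v\mid\mathfrak q),$$
$$\Phi_v(n(x)a(t))=\int\psi_v^0(x\xi)W_v(\xi t)W_v(\xi)\,d^\times\xi.\tag{5}$$

Write $L(s,\pi)=\sum\lambda_\pi(\mathfrak n)N\mathfrak n^{-s}$, and normalise the new vector by
$$\varphi_\pi(n(x)a(t))=\sum_{\nu\in F^\times}W_\pi(\nu t)\psi(\nu x),\qquad W_\pi(t)=\frac{\lambda_\pi(\mathfrak n)}{N\mathfrak n^{1/2}}\prod_{v\in S}W_v(\partial_vt_v).$$
Here $\mathfrak n$ is generated by $\partial t$ outside $S$, and $W_\pi(t)=0$ if $\mathfrak n$ is not integral.

Put $\rho(t)=\log(q^{1/2}|t|)$ and $Z_v(u)=\int W_v(t)|t|^ud^\times t$. Hecke's integral is
$$\Lambda_\pi(u)=\int_{F^\times\backslash\mathbb A_F^\times}\varphi_\pi(a(t))e^{u\rho(t)}d^\times t=\gamma(u)L(\tfrac12+u,\pi),\qquad\gamma(u)=(Dq^{1/2})^u\prod_{v\in S}Z_v(u).\tag{6}$$
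By Stirling's formula,
$$\gamma(0)=k^{-1/4}Q^{o(1)},\qquad\frac{\gamma'}{\gamma}(u)=\tfrac12\mathcal L+O(|S|)\quad(|u|\le\tfrac12).\tag{7}$$

Let $\varpi$ be the idele with components $\varpi_v$ at $v\mid\mathfrak q$ and $1$ elsewhere. The element $\kappa=a(\varpi)^{-1}w$ acts on $\varphi_\pi$ by $\varepsilon$, and
$$wa(t)=a(\varpi/t)\kappa,\qquad\rho(\varpi/t)=-\rho(t).\tag{8}$$
Hence $\Lambda_\pi(u)=\varepsilon\Lambda_\pi(-u)$. We write $\mathcal S_uh(u)=h(u)+\varepsilon h(-u)$.

Symbols without the index $\pi$, such as $\lambda$, $\varphi$ and $L$, are formed from independent Sato–Tate variables $\lambda(\mathfrak p)$. Their expectation $\mathbb E$ satisfies $\mathbb E[\lambda(\mathfrak m)\lambda(\mathfrak n)]=\mathbf 1_{\mathfrak m=\mathfrak n}$.

Finally, put $c_v=1$ at real places and $c_v=(1-q_v^{-1})^{-1}$ at $v\mid\mathfrak q$. Define the harmonic average by
$$c_\Pi=D^{1/2}\prod_{v\in S}c_vd_v=D^{1/2}qk\,Q^{o(1)},\qquad\omega_\pi=\frac1{c_\Pi\|\varphi_\pi\|^2},\qquad{\sum}^hx_\pi=\sum_{\pi\in\Pi}\omega_\pi x_\pi.$$

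## 4. The trace formula

Let $f=\prod_{v\in S}f_v$. Define $f_{\mathfrak l}$ on $G(\mathbb A_F)$ by multiplying $f$ by the following function outside $S$: $N\mathfrak l^{-1/2}$ times the indicator of the image of the integral matrices whose determinant generates $\mathfrak l$. This is the Hecke operator with eigenvalue $\lambda_\pi(\mathfrak l)$. Put
$$K^G_{\mathfrak l}(g,h)=c_\Pi{\sum}^h\lambda_\pi(\mathfrak l)\varphi_\pi(g)\overline{\varphi_\pi(h)},\qquad K^\Gamma_{\mathfrak l}(g,h)=\sum_{\gamma\in\Gamma(F)}f_{\mathfrak l}(g^{-1}\gamma h)\quad(\Gamma=B,T).$$
The last two sums converge absolutely and locally uniformly. Indeed $\|b\|^{-1}y(b)^{1/2}$ is integrable on $B(F_S)$ for left Haar measure, and $y=1$ on $B(F)$. The analogous sum over $G(F)$ need not converge.

**Proposition 2.** *Fix $A>0$. There are $R=Q^{O_A(1)}$ and a continuous function $f'$ on $G(F_S)$ with*
$$f'(g)\preccurlyeq|f(g)|\mathbf 1_{\|g\|\le R},\qquad f'(\kappa g)=f'(g\kappa)=\varepsilon f'(g),$$
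*having the following property. For $\Gamma=G,B,T$, and for $g,h\in B(\mathbb A_F)$ with $y(g)^{\pm1},y(h)^{\pm1},N\mathfrak l\le Q^A$,*
$$K^\Gamma_{\mathfrak l}(g,h)=\sum_{\gamma\in\Gamma(F)}f'_{\mathfrak l}(g^{-1}\gamma h)+O(Q^{-A}).$$

*Proof.* The Hecke operator is a sum of $Q^{O_A(1)}$ translations by upper triangular matrices. After enlarging $A$ we may therefore take $\mathfrak l=1$.

At a real place, let $j_v$ be the restriction of $\overline{\Phi_v}$ to $\mathrm{dist}(i,gi)\le1/k_v$, scaled so that $\int j_v\Phi_v=1$. Then $\|j_v\|_1\ll1$ and $\|j_v\|_\infty\ll k_v^2$. At a finite place, let $j_v$ be the idempotent of the Iwahori subgroup if $v\mid\mathfrak q$, and of $K_v$ otherwise.

For $v\in S$, the operator $\sigma_v(j_v)$ projects onto the new vector, so $j*f*j=f$. Put
$$f^{(X)}=j*(f\mathbf 1_{\|\cdot\|\le X})*j.$$
Changing the distance by $2/k_v$ changes $|f_v|$ by a bounded factor. Hence $|f^{(X)}|\le C^d|f|$. The function $f^{(X)}$ is supported in $\|g\|\le C^dX$, has the stated symmetry, and tends to $f$ pointwise.

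Let $J_g(x)=\sum_{\gamma\in\Gamma(F)}j(x^{-1}\gamma g)$, an element of $L^2(\Gamma(F)\backslash G(\mathbb A_F))$. Then
$$\sum_{\gamma\in\Gamma(F)}f_1^{(X)}(g^{-1}\gamma h)=\int_{\|x\|\le X}f(x)\langle x\cdot J_h,J_g\rangle\,dx.$$

We claim that $\|J_g\|\le Q^{O_A(1)}$. We must count the $\gamma$ with $g^{-1}\gamma g$ in the support of $j*j$. In the adjoint representation, conjugation by $g$ acts triangularly on the nine matrix entries. These entries are therefore confined, one after another, to translates of boxes of size $Q^{O_A(1)}$. Now (3) proves the claim.

The vectors $J_g$ have weight $k_v$ at the real places, so they are orthogonal to the one-dimensional representations. For $\Gamma=G$, all other local constituents have matrix coefficients in $L^{4+\eta}$ by [GJ]. For $\Gamma=B,T$ the space is tempered, since $\Gamma(F)$ is amenable. By [CHH], the local coefficients are bounded by the square root of the Harish-Chandra function, times the square roots of the dimensions of the two $K_v$-spans. These dimensions are $1$ at real places and at most $q_v+1$ at $v\mid\mathfrak q$. Thus
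$$|\langle x\cdot J_h,J_g\rangle|\le Q^{O_A(1)}\|x\|^{-1/5}.$$

The integral therefore converges absolutely as $X\to\infty$, with tail at most $Q^{O_A(1)}X^{-1/10}$. For $\Gamma=B,T$ its limit is $K_1^\Gamma$, by dominated convergence. For $\Gamma=G$, Schur orthogonality shows that the limiting operator projects onto the span of the $\varphi_\pi$, so the limit is $K_1^G$. Take $X$ to be a large power of $Q$. ∎

**Proposition 3.** *For $g,h\in B(\mathbb A_F)$ we have $K^B_{\mathfrak l}(g,h)=c_\Pi\,\mathbb E[\lambda(\mathfrak l)\varphi(g)\overline{\varphi(h)}]$.*

*Proof.* Applying the Hecke operator in $h$ reduces us to $\mathfrak l=1$. For $g=n(x)a(t)$, $h=n(x')a(t')$ and $\gamma=n(\beta)a(\mu)$,
$$g^{-1}\gamma h=n\big((\beta+\mu x'-x)/t\big)a(\mu t'/t).$$
Apply Poisson summation in $\beta$, which brings a factor $D^{-1/2}$. The zero frequency vanishes by (5). At a frequency $\nu\ne0$, put $\xi=\partial\nu t$ and $\xi'=\partial\nu\mu t'$. The local Fourier transform is
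$$|\partial\nu|_v^{-1}c_vd_vW_v(\xi)W_v(\xi')\quad(v\in S),\qquad|\partial\nu|_v^{-1}|\xi|_v\mathbf 1_{|\xi|_v=|\xi'|_v\le1}\quad(v\notin S).$$
Since $|\partial\nu|^{-1}=D$, this frequency contributes $c_\Pi\,\mathbb E[W(\nu t)W(\nu\mu t')]\psi(\nu x-\nu\mu x')$. Sum over $\nu$ and $\mu$. ∎

## 5. The first moment

**Proposition 4.** *For $N\mathfrak l\le Q$ and $|\Re u|\le1/100$,*
$${\sum}^h\lambda_\pi(\mathfrak l)-\mathbf 1_{\mathfrak l=1}\preccurlyeq(N\mathfrak l/Q)^{1/2},\tag{9}$$
$${\sum}^h\lambda_\pi(\mathfrak l)\Lambda_\pi(u)-\mathcal S_u\big[\gamma(u)N\mathfrak l^{-1/2-u}\big]\preccurlyeq\gamma(0)Q^{O(|\Re u|)}(N\mathfrak l/Y)^{1/2}.\tag{10}$$

*Proof.* We first show that, for $h=n(x)a(t)$ with $0\le\rho(t)\ll\mathcal L$,
$${\sum}^h\lambda_\pi(\mathfrak l)\varphi_\pi(h)-\mathbb E[\lambda(\mathfrak l)\varphi(h)]\preccurlyeq k^{1/4}(N\mathfrak l/Q)^{1/2}.\tag{11}$$

• **The diagonal term.** Choose $t_{\mathfrak l}$ so that $\partial t_{\mathfrak l}$ equals $k_v/4\pi$ at the real places, equals $1$ at $v\mid\mathfrak q$, and generates $\mathfrak l$ elsewhere. Then $W_\pi(t_{\mathfrak l})=W_0\lambda_\pi(\mathfrak l)N\mathfrak l^{-1/2}$, with $W_0=k^{1/4}Q^{o(1)}$.

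Take the $\psi$-Fourier coefficient of $z\mapsto K_1^G(n(z)a(t_{\mathfrak l}),h)$. By Propositions 2 and 3, $B(F)$ supplies the expectation in (11). Up to a negligible error, the left side of (11) is therefore bounded by
$$\frac{N\mathfrak l^{1/2}}{c_\Pi W_0D^{1/2}}\sum_{\gamma\in N(F)\backslash(G(F)-B(F))}\int_{\mathbb A_F}|f'_1(a(t_{\mathfrak l})^{-1}n(z)\gamma h)|\,dz.\tag{12}$$

• **The big cell.** Fix $\eta>0$ and use $f'\preccurlyeq R^{2\eta}|f|\,\|\cdot\|^{-2\eta}$. Put $b_v=y_v(\gamma h)/|t_{\mathfrak l}|_v$. Outside $S$ the local integral is $|t_{\mathfrak l}|_v\mathbf 1_{b_v=1}$. At $v\in S$ it is
$$\ll|t_{\mathfrak l}|_v\min(b_v^{1+2\eta},b_v^{-2\eta})\times\begin{cases}k_v^{1/2}&v\mid\infty,\\ q_v&v\mid\mathfrak q.\end{cases}$$

At a real place this follows by integrating $\big(4b_v/(z^2+(1+b_v)^2)\big)^{k_v/2+2\eta}$. At $v\mid\mathfrak q$, write $b_v=q_v^j$ and rescale $z$. The distance between the two edges is $|j|$ on a set of measure $\max(1,q_v^j)$. For $i\ge1$ it is $|j|+2i-1$ on a set of measure at most $q_v^i\max(1,q_v^j)$. This gives the stated bound.

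Replace $\gamma$ by $a(\mu)\gamma$ and sum over $\mu\in F^\times$. The product $\prod b_v$ does not change, and
$$\min(b_v^{1+2\eta},b_v^{-2\eta})\le b_v^{1+\eta}\min(b_v,b_v^{-1})^\eta.$$
By (3), each choice of dyadic ranges for the $b_v$ allows at most $C^d$ values of $\mu$. Hence (12) is
$$\preccurlyeq Q^{O(\eta)}N\mathfrak l^{1/2}D^{-1}k^{-3/4}\sum_{\beta\in F}y(wn(\beta)h)^{1+\eta}.$$

Put $z_v=|(\beta+x)/t|_v$. Let $q_v^*=q_v$ for $v\mid\mathfrak q$, and $q_v^*=1$ otherwise. A direct calculation gives
$$y_v(wn(\beta)h)\le|t|_v^{-1}\max(q_v^*,z_v^2)^{-1}.$$
By (3), at most $6^d(1+|t|\prod X_v)$ elements $\beta$ satisfy $z_v\le X_v$ for all $v$. Sum over $X_v\ge1$, running through powers of $2$ or of $q_v$. The places outside $S$ contribute at most $\zeta_F(1+2\eta)$, each $v\mid\mathfrak q$ contributes $O(q_v^{-1})$, and each real place contributes $O(1)$. The sum over $\beta$ is thus
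$$\preccurlyeq Q^{O(\eta)}q^{-1}(1+|t|^{-1})\ll Q^{O(\eta)}q^{-1/2}.$$
Since $\eta$ is arbitrary, (11) follows.

• **Integration.** Taking the $\psi$-coefficient of (11) at $t=t_1$ gives (9). In particular $\sum^h1=1+o(1)$.

By (8), $\Lambda_\pi(u)=\mathcal S_u\int_{\rho\ge0}\varphi_\pi(a(t))e^{u\rho(t)}d^\times t$. Since $\int_{\mathbb A_F^\times}|W_\pi|e^{2\rho}\le Q^{O(1)}$, we may discard $\rho>A_0\mathcal L$, for a large absolute $A_0$. The same holds for $\varphi$. The remaining region has volume $\preccurlyeq D^{1/2}$, so the error from (11) is
$$\preccurlyeq\gamma(0)Q^{O(|\Re u|)}(N\mathfrak l/Dqk)^{1/2}.$$

The integral of $\mathbb E[\lambda(\mathfrak l)\varphi(a(t))]e^{u\rho(t)}$ over all $t$ is $\gamma(u)N\mathfrak l^{-1/2-u}$. On $\rho<0$, majorise $|e^{u\rho}|$ by $e^{-(1-\eta)\rho}$. That part is then $\preccurlyeq\gamma(0)(N\mathfrak l/Q)^{1/2}$. This proves (10). ∎

## 6. The second moment

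Put
$$m_{\mathfrak l}(u,u')=\gamma(u)\gamma(u')\frac{\zeta(1+u+u')}{N\mathfrak l^{1/2}}\sum_{\mathfrak{ab}=\mathfrak l}N\mathfrak a^{-u}N\mathfrak b^{-u'}.$$
For $\Re u,\Re u'>0$ this is $\mathbb E[\lambda(\mathfrak l)\Lambda(u)\Lambda(u')]$. The poles cancel in $m_{\mathfrak l}(u,u')+m_{\mathfrak l}(-u,-u')$.

Suppose $1/\mathcal L\le\sigma\le1/100$, $|\Re u|,|\Re u'|\le\sigma$, and the imaginary parts are bounded. Then (2) and the maximum principle give
$$\mathcal S_u\mathcal S_{u'}m_{\mathfrak l}(u,u')\preccurlyeq\gamma(0)^2\tau(\mathfrak l)N\mathfrak l^{-1/2}(QN\mathfrak l)^{O(\sigma)}.\tag{13}$$

**Proposition 5.** *For $1\le X\le Y$ and $|\Re u|,|\Re u'|\le\sigma\le1/100$,*
$$\sum_{N\mathfrak l\le X}\frac1{N\mathfrak l^{1/2}}\Big|{\sum}^h\lambda_\pi(\mathfrak l)\Lambda_\pi(u)\Lambda_\pi(u')-\mathcal S_u\mathcal S_{u'}m_{\mathfrak l}(u,u')\Big|\preccurlyeq\gamma(0)^2Q^{O(\sigma)}\Big(\frac XY\Big)^{1/2}.$$

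*Proof.* Integrate $c_\Pi^{-1}K^G_{\mathfrak l}(a(t),a(t'))e^{u\rho(t)+u'\rho(t')}$ over $|\rho(t)|,|\rho(t')|\le A_0\mathcal L$. As in Section 5, this gives the harmonic sum up to $O(Q^{-10})$. Apply Proposition 2, and call $\gamma$ singular if one of its entries is zero.

• **The singular terms.** The singular elements form the union of $B$, $Bw$, $wB$ and $wBw$. The only overlaps are $T=B\cap wBw$ and $Tw=Bw\cap wB$.

Push $K^B_{\mathfrak l}(a(t),a(t'))\,d^\times t\,d^\times t'$ forward under $(\rho,\rho)$, and call the density $b(z,z')$. By Proposition 3, its two-sided Laplace transform is $c_\Pi m_{\mathfrak l}(u,u')$, for $\Re(u+u')>0$ and $|\Re u|,|\Re u'|<1/2$.

The same operation on $K^T_{\mathfrak l}$ gives a function $b_0(z'-z)$. By (5), its Laplace transform is
$$D^{1/2}\operatorname{res}_1\zeta_F\cdot\prod_{v\in S}d_vZ_v(u')Z_v(-u')\cdot N\mathfrak l^{-1/2}\sum_{\mathfrak{ab}=\mathfrak l}(N\mathfrak a/N\mathfrak b)^{u'}.$$
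This is exactly the residue of $c_\Pi m_{\mathfrak l}$ at $u=-u'$. Moving the inversion contour across that pole, we see that
$$b(z,z')-b_0(z'-z)+b(-z,-z')$$
is the inverse transform of the holomorphic function $c_\Pi(m_{\mathfrak l}(u,u')+m_{\mathfrak l}(-u,-u'))$.

For $|\Re u|\le1/8$ and fixed $j$, we have $|\gamma(u)|\le Q^{O_j(1)}(1+|u|)^{-jd}$. Move the contours to $\Re u=\pm1/8$ and $\Re u'=\pm1/16$, and use (2). The inverse transform is at most $Q^{O(1)}e^{-(|z|+|z'|)/16}$, so the cutoff may be removed when $A_0$ is large.

By (8), the sets $Bw$, $wB$ and $Tw$ give $\varepsilon$ times the same expression with $z'$ replaced by $-z'$. The singular terms therefore contribute $\mathcal S_u\mathcal S_{u'}m_{\mathfrak l}+O(Q^{-10})$.

• **The regular orbital integrals.** The group $T(F)\times T(F)$ acts freely on the remaining $\gamma$. Its orbits are indexed by $x=\gamma_{12}\gamma_{21}/\det\gamma\in F-\{0,-1\}$. Unfold and take absolute values. The local integrals are
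$$O_v(x)=\iint|f_{\mathfrak l,v}(a(t)^{-1}\gamma a(t'))|\,d^\times t\,d^\times t'.$$

Outside $S$, count the possible valuations of the matrix entries. The product of the $O_v$ vanishes unless $x\mathfrak l$ is integral outside $S$. It is then at most $N\mathfrak l^{-1/2}\tau(x\mathfrak l)\tau((1+x)\mathfrak l)$. Since $|x|_v\le2\|\gamma\|_v$ for $v\in S$, the support of $f'$ forces $\prod_v\max(1,|x|_v)\le Q^{O(1)}$. The divisor factors are thus $\preccurlyeq1$.

For $v\in S$, let $x_v^-\le x_v^+$ be the two numbers $|x|_v$ and $|1+x|_v$.

At a real place, logarithmic coordinates $s,s'$ on $T\times T$ give
$$\|a(t)^{-1}\gamma a(t')\|_v=\tfrac12\big(1+|1+x|_v\cosh s+|x|_v\cosh s'\big).$$
This is at least $1+\frac14(|1+x|_vs^2+|x|_vs'^2)$. It is also at least $(x_v^-x_v^+\cosh s\cosh s')^{1/2}$. Use the first bound if $k_v\ge4$ and the second if $k_v=2$. In both cases $O_v(x)\ll(x_v^-x_v^+)^{-1/2}$, uniformly in $k_v$.

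At $v\mid\mathfrak q$ we have $O_v(x)=d_v\sum q_v^{-\mathrm{dist}(e,e')}$. Here $e$ runs over the edges of the standard apartment, and $e'$ over those of its translate by $\gamma$. There are two cases.

- If $x_v^-=q_v^{-n}<1$, the apartments share $n$ edges, and $O_v\ll nq_v$.
- If $x_v^-=x_v^+=q_v^n\ge1$, they share no edge and lie at distance $n$, and $O_v\ll q_v^{-n}$.

In both cases $O_v(x)\ll(x_v^-x_v^+)^{-1/2}\min(q_v,x_v^+/x_v^-)^{1/2}$. With $x^\pm=\prod_{v\in S}x_v^\pm$, we obtain
$$\prod_{v\in S}O_v(x)\preccurlyeq(x^-x^+)^{-1/2}\min(q,x^+/x^-)^{1/2}.\tag{14}$$

• **Counting the orbits.** Restrict to $X/2<N\mathfrak l\le X$. Fix $|x|_v$ and $|1+x|_v$ exactly at $v\mid\mathfrak q$, and within a factor $2$ at the real places. The logarithms of these $2|S|$ numbers have total absolute value $O(\mathcal L)$, so there are $\preccurlyeq1$ such choices. We count the pairs $(\mathfrak l,x)$ in two ways.

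First fix $\mathfrak l$. Then $x$ lies in one of at most $2^{|S|}$ translates of a box of size at most $C^dXx^-$. By (4), the number of pairs is
$$\preccurlyeq X\big(1+(Xx^-)^{1/2}+Xx^-D^{-1/2}\big).$$

Alternatively, fix the ideals $x\mathfrak l$ and $(1+x)\mathfrak l$ outside $S$. By the product formula there are $\preccurlyeq X^2x^-x^+$ choices. The element $x/(1+x)$ then lies in a box of size $C^d$, and it determines both $x$ and $\mathfrak l$. So the number of pairs is also $\preccurlyeq X^2x^-x^+$.

Since $x^+\ge2^{-d}$, the two estimates together give
$$\preccurlyeq X\big((Xx^-x^+)^{1/2}+Xx^-D^{-1/2}\big)$$
pairs. By (14), the regular terms contribute
$$\preccurlyeq c_\Pi^{-1}Q^{O(\sigma)}\big((Xq)^{1/2}+XD^{-1/2}\big)$$
to the sum in the proposition. Finally $c_\Pi\gamma(0)^2=D^{1/2}qk^{1/2}Q^{o(1)}$. Summing over dyadic ranges completes the proof. ∎

## 7. Mollification and conclusion for the central value

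### 7.1 The weights and the mollifier

Fix $0<\delta<1/20$. As in [KM] and [T], we build part of the adjoint $L$-function into the weights. Let $\mathcal P$ be the set of ideals whose prime factors all have norm at most $\mathcal L$, and put
$$E(\pi)=\prod_{N\mathfrak p\le\mathcal L}\frac{L_{\mathfrak p}(1,\mathrm{Ad}\,\pi)}{\zeta_{\mathfrak p}(2)}=\sum_{\mathfrak n\in\mathcal P}\frac{\lambda_\pi(\mathfrak n^2)}{N\mathfrak n}.$$
Lemma 2(c) and Rankin's trick give
$$E(\pi)^{\pm1}\preccurlyeq1,\qquad\sum_{\mathfrak n\in\mathcal P,\ N\mathfrak n>Q^{\delta/4}}\frac{\tau(\mathfrak n^2)^2}{N\mathfrak n}\preccurlyeq Q^{-\alpha\delta/4}.\tag{15}$$
Let $E_0$ be the part of $E$ with $N\mathfrak n\le Q^{\delta/4}$. Then $E_0=(1+o(1))E>0$. Define $w_\pi=\omega_\pi E_0(\pi)$. By (9), $\sum w_\pi=1+o(1)$.

Put $M=Y^{1/2}Q^{-\delta}=Q^{\Delta/2}$. Take a real $p\in C_c^\infty(0,1)$, and put $\tilde p(s)=\int e^{sz}p(z)\,dz$. Let $\eta_0\to0$ so slowly that $\eta_0\mathcal L$ dominates $d$ and the terms $o(\mathcal L)$ in Lemma 2. Writing $L(s,\pi)^{-1}=\sum\mu_\pi(\mathfrak m)N\mathfrak m^{-s}$, define
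$$\Psi(s)=\frac{\tilde p(s\log M)Q^{\eta_0s^2}}{2\pi is},\qquad p_{\mathfrak m}=\int_{(1)}\frac{\Psi(s)}{N\mathfrak m^s}\,ds,\qquad\mathrm M_x(\pi)=\sum_{\mathfrak m}\frac{\mu_\pi(\mathfrak m)p_{\mathfrak m}}{N\mathfrak m^{1/2+x}}.$$
For every fixed $j>0$ we have $p_{\mathfrak m}\preccurlyeq(M/N\mathfrak m)^j$.

The main terms involve the continuations of
$$\mathcal T_1(u,s)=\mathbb E\Big[E\frac{L(\frac12+u)}{L(\frac12+s)}\Big],\qquad\mathcal T_2(u,u',s,s')=\mathbb E\Big[E\frac{L(\frac12+u)L(\frac12+u')}{L(\frac12+s)L(\frac12+s')}\Big].$$

**Lemma 3.** *We have*
$$\mathcal T_1=\frac{u+s}{2s}H_1,\qquad\mathcal T_2=\frac{(u+s)(u'+s)(u+s')(u'+s')}{4ss'(u+u')(s+s')}H_2,$$
*where the $H_i$ have the following properties. Let $\sigma\le r/100$, and suppose $|u|,|u'|,\Re s,\Re s'\le2\sigma$. Suppose that $s$, $s'$ and the four factors in the numerator have real part at least $1/\mathcal L$. Then*
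$$|H_i|\le\exp\big(o(\eta_0\mathcal L)(\sigma+|s|^2+|s'|^2)\big).$$
*If all the variables are $O(1/\mathcal L)$, then $H_i=1+o(1)$. For $H_1$ the primed variables are omitted.*

*Proof.* The expectations are Euler products. The local measure is a symmetric probability measure with second moment $1+O(N\mathfrak p^{-1})$. Expanding to second order gives
$$\mathcal T_1=\frac{\zeta(1+2s)}{\zeta(1+u+s)}A_1,$$
$$\mathcal T_2=\frac{\zeta(1+u+u')\zeta(1+s+s')\zeta(1+2s)\zeta(1+2s')}{\zeta(1+u+s)\zeta(1+u'+s)\zeta(1+u+s')\zeta(1+u'+s')}A_2.$$
The local factors of $A_i$ are holomorphic and equal to $1+O(N\mathfrak p^{-3/2})$ when all real parts exceed $-1/10$. They equal $1$ at the origin and have real Taylor coefficients.

At a point $z$, each local factor is therefore $1+O(N\mathfrak p^{-3/2}|z|)$. Its modulus is at most $1+O(N\mathfrak p^{-3/2}(|\Re z|+|z|^2))$. Since $\sum N\mathfrak p^{-3/2}\ll d$, the $A_i$ have the required properties. The residues of $\zeta$ cancel in both ratios, and Lemma 2(b) finishes the proof. ∎

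In particular, for $|x|,|x'|\le2\sigma$, the product of $H_i$ with the Gaussian factors in $\Psi(s-x)\Psi(s'-x')$ is at most $Q^{o(\sigma)}$.

**Proposition 6.** *There are $\sigma_0,\delta'>0$, depending only on $\delta$ and $r$, with the following property. If $u,u',x,x'$ have bounded imaginary parts and real parts in $[-\sigma_0,\sigma_0]$, then*
$$\sum w_\pi\Lambda_\pi(u)\mathrm M_x=\mathcal S_u\Big[\gamma(u)\int\mathcal T_1\Psi(s-x)\,ds\Big]+O(\gamma(0)Q^{-\delta'}),$$
$$\sum w_\pi\Lambda_\pi(u)\Lambda_\pi(u')\mathrm M_x\mathrm M_{x'}=\mathcal S_u\mathcal S_{u'}\Big[\gamma(u)\gamma(u')\iint\mathcal T_2\Psi(s-x)\Psi(s'-x')\,ds\,ds'\Big]+O(\gamma(0)^2Q^{-\delta'}).$$
*The lines of integration lie to the right of $\pm u,\pm u',x,x'$. For bounded, purely imaginary shifts, the second sum is $\preccurlyeq\gamma(0)^2$.*

*Proof.* Terms with $N\mathfrak m>MQ^{\delta/4}$ are negligible on both sides. We have
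$$\mu_\pi(\mathfrak m)=\sum_{\mathfrak{ab}^2=\mathfrak m}\mu(\mathfrak a)\mu^2(\mathfrak{ab})\lambda_\pi(\mathfrak a).$$
By the Hecke relations, $E_0\mathrm M_x$ and $E_0\mathrm M_x\mathrm M_{x'}$ become sums $\sum c_{\mathfrak l}\lambda_\pi(\mathfrak l)$ with
$$c_{\mathfrak l}\preccurlyeq Q^{O(|\Re x|+|\Re x'|)}N\mathfrak l^{-1/2}.$$
Their lengths are at most $Y^{1/2}Q^{-\delta/4}$ and $YQ^{-\delta}$ respectively. Propositions 4 and 5 give relative errors $\preccurlyeq Q^{-\delta/4+O(\sigma_0)}$. The final assertion follows from (13).

It remains to replace $E_0$ by $E$ in the main terms. Use
$$\lambda(\mathfrak n^2)\lambda(\mathfrak l)=\sum_{\mathfrak a\mid(\mathfrak n^2,\mathfrak l)}\lambda(\mathfrak n^2\mathfrak l\mathfrak a^{-2}).$$
By (13), the second-moment main term attached to $\lambda(\mathfrak n^2)\mathrm M_x\mathrm M_{x'}$ is $\preccurlyeq\gamma(0)^2Q^{O(\sigma_0)}\tau(\mathfrak n^2)^2$. The first moment is treated in the same way. By (15), the replacement has relative cost $\preccurlyeq Q^{-\alpha\delta/4+O(\sigma_0)}$.

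Insert the integral defining $p_{\mathfrak m}$, sum the absolutely convergent series, and take $\sigma_0$ small. ∎

### 7.2 Proof of Proposition 1

Take $p(z)=P''(1-z)$ and $x=x'=0$. Extend $P$ by zero to the left of $0$. Then
$$\frac1{2\pi i}\int_{(10)}\tilde p(s)e^{(z-1)s}s^{j-2}\,ds=P^{(j)}(z)\qquad(z\le1).$$

Replace each variable in Proposition 6 by its quotient by $\log M$. Take $|u|=1$, $|u'|=2$ and $\Re s=\Re s'=10$. By (7), $\gamma(u/\log M)/\gamma(0)=e^{u/\Delta}+o(1)$. By Lemma 3 and dominated convergence, we may replace $H_i$ and the Gaussians by $1$.

Put $\xi_\pi(u)=\Lambda_\pi(u/\log M)\mathrm M_0(\pi)/\gamma(0)$. Using $1/(s+s')=\int_0^\infty e^{-z(s+s')}dz$, we get, for either sign $\varepsilon$,
$$\sum w_\pi\xi_\pi(u)=\tfrac12\mathcal S_u\big[e^{u/\Delta}(P'(1)+uP(1))\big]+o(1),\tag{16}$$
$$\sum w_\pi\xi_\pi(u)\xi_\pi(u')=\mathcal S_u\mathcal S_{u'}\Big[\frac{e^{(u+u')/\Delta}}{4(u+u')}\int_0^1\big(P''+(u+u')P'+uu'P\big)^2\Big]+o(1).\tag{17}$$
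By Cauchy's formula, the same asymptotics hold for the Taylor coefficients at the origin.

The main term in (17) is $I(u,u')+\varepsilon I(u,-u')$, where, with $z=u+u'$,
$$I(u,u')=\frac{\sinh(z/\Delta)}{2z}\int_0^1\big((P''+uu'P)^2+z^2P'^2\big)+\frac{\cosh(z/\Delta)}2\big(P'(1)^2+uu'P(1)^2\big).\tag{18}$$
Setting $u=u'=0$ and $\varepsilon=1$ proves Proposition 1. ∎

Apply Cauchy–Schwarz, and let $P''$ approach $1$ in $L^2(0,1)$. For $\varepsilon=+1$ this gives
$$\sum_{L(1/2,\pi)\ne0}w_\pi\ge\frac\Delta{1+\Delta}-o(1).\tag{19}$$

## 8. Non-vanishing of the derivative

Let $\varepsilon=-1$. Then $\xi_\pi'(0)=L'(\frac12,\pi)\mathrm M_0(\pi)/\log M$. Put $\ell(P)=P(1)+P'(1)/\Delta$. Taking the coefficients of $u$ and $uu'$ in (16)–(18) gives
$$\sum w_\pi\xi_\pi'(0)=\ell(P)+o(1),\qquad\sum w_\pi\xi_\pi'(0)^2=\ell(P)^2+\frac1{3\Delta^3}\int_0^1P''^2+o(1).$$

This is the variational problem of [KMV] and [T]. Since $\ell(P)=\int_0^1(1-z+\Delta^{-1})P''(z)\,dz$, the supremum of $\ell(P)^2/\int P''^2$ is $((1+\Delta)^3-1)/(3\Delta^3)$. Cauchy–Schwarz now yields
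$$\sum_{L'(1/2,\pi)\ne0}w_\pi\ge1-\frac1{(1+\Delta)^3}-o(1).\tag{20}$$

## 9. The order of vanishing

Write $\operatorname{ord}\pi$ for the order of $L(s,\pi)$ at $1/2$.

**Proposition 7.** *With $\delta=1/40$, we have $\sum w_\pi(\operatorname{ord}\pi)^2\ll1$.*

*Proof.* Here $M\ge Q^{1/10}$. Take $p$ supported in $(\frac12,1)$, with $\int p=1$. Moving the contour to the left shows that $p_{\mathfrak m}=1+O(Q^{-1})$ for $N\mathfrak m\le M^{1/3}$. Put
$$G_\pi(u)=L(\tfrac12+u,\pi)\mathrm M_u(\pi)-1,\qquad\Theta(u,u')=\sum w_\pi G_\pi(u)G_\pi(u').$$
Both are entire, and $G_\pi(u)\preccurlyeq Q^{-1/30}$ for $\Re u\ge3/2$.

We claim that there is $c>0$ such that, for every fixed $C\ge1$,
$$\sum w_\pi|G_\pi(\sigma+it)|^2\ll_CQ^{-c\sigma}\qquad(-1/\mathcal L\le\sigma\le2,\ |t|\le C/\mathcal L).\tag{21}$$
The left side is $\Theta(u,\bar u)$. We use Proposition 6 with $x=u$ and $x'=u'$, where the symmetrisation does not act on $x,x'$.

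• **The range $\sigma\le100C/\mathcal L$.** By the maximum principle, we may take $|u|=200C/\mathcal L$ and $|u'|=400C/\mathcal L$. On the lines $\Re s=\Re s'=500C/\mathcal L$, Lemma 3 shows that every term is $O_C(1)$.

• **The range $100C/\mathcal L\le\sigma\le\sigma_0/2$.** We may take $|u-\sigma|=C/\mathcal L$ and $|u'-\sigma|=2C/\mathcal L$. On the lines $\Re s=\Re s'=\sigma+10C/\mathcal L$, every integral is $\ll_C(\sigma\mathcal L)^{O(1)}Q^{o(\sigma)}$. By (7), a term containing $-u$ or $-u'$ carries a further factor $O_C(Q^{-\sigma+o(\sigma)})$. Such terms are acceptable.

Since $\int\Psi=1+O(Q^{-1})$, the other terms combine, up to an acceptable error, into
$$\iint\big(\mathcal T_2(u,u',s,s')-\mathcal T_1(u,s)-\mathcal T_1(u',s')+1\big)\Psi(s-u)\Psi(s'-u')\,ds\,ds'.$$
The bracket vanishes when $s=u$ and when $s'=u'$. We may therefore move both lines to real part $\sigma/2$ without crossing a pole. The support of $p$ then gives a factor $O_C(M^{-\sigma/2})$, so the integral is $O_C(Q^{-\sigma/30})$.

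• **The range $\sigma_0/2\le\sigma\le2$.** The function $\mathcal L^{-1}\log\Theta(u,\bar u)$ is subharmonic on the rectangle $0\le\Re u\le2$, $|\Im u|\le T_0$, where $T_0$ is fixed. It has the following boundary bounds.

- On the left side it is at most $o(1)$, by the last assertion of Proposition 6 and the bound $\gamma(0)\preccurlyeq|\gamma(u)|$.
- On the right side it is at most $-1/15+o(1)$.
- On the horizontal sides it is at most a constant independent of $T_0$, by (2).

For $|t|\le1$ it is therefore at most $-\sigma/30+O(e^{-T_0/2})+o(1)$. Choosing $T_0$ large in terms of $\sigma_0$ completes the proof of (21).

We now use Selberg's lemma [CS, Lemma 2.1], as in [KM]. Let $H$ be holomorphic and zero-free for $\Re u\ge3/2$, and let $a<0<h$. Then, summing over the zeros $\beta+i\tau$ with $a\le\beta\le2$ and $|\tau|\le h$,
$$\begin{aligned}4h\sum\cos\frac{\pi\tau}{2h}\sinh\frac{\pi(\beta-a)}{2h}={}&\int_{-h}^h\cos\frac{\pi t}{2h}\log|H(a+it)|\,dt\\&+\int_a^2\sinh\frac{\pi(\sigma-a)}{2h}\log|H(\sigma+ih)H(\sigma-ih)|\,d\sigma\\&-\Re\int_{-h}^h\cosh\frac{\pi(2-a+it)}{2h}\log H(2+it)\,dt.\end{aligned}$$

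Take $H=1+G_\pi$, $a=-1/\mathcal L$ and $h=C/\mathcal L$. Every term on the left is non-negative, and $\log|H|\le|G_\pi|$. Hence
$$\operatorname{ord}\pi\ll_C\mathcal L\int_{-h}^h|G_\pi(a+it)|\,dt+\mathcal L\sum_\pm\int_a^2Q^{\pi\sigma/(2C)}|G_\pi(\sigma\pm ih)|\,d\sigma+Q^{\pi/C-1/40}.$$
Choose $C$ large in terms of $c$. Minkowski's inequality and (21) give the result. ∎

## 10. From the harmonic average to the natural average

### 10.1 The adjoint $L$-function

The Rankin–Selberg method gives
$$\frac1{\omega_\pi}=N_0\frac{L(1,\mathrm{Ad}\,\pi)}{\zeta(2)},\qquad N_0=2D^{3/2}\zeta_F(2)\prod_{v\mid\infty}\frac{k_v-1}{4\pi^2}\prod_{v\mid\mathfrak q}\frac{q_v-1}2.\tag{22}$$
Indeed, the spherical Eisenstein series has residue $\pi^d\operatorname{res}_1\zeta_F/(2D^{1/2}\zeta_F(2))$ at $1$. Unfolding it against $|\varphi_\pi|^2$ gives the residue $D^{1/2}\operatorname{res}_1\zeta\cdot L(1,\mathrm{Ad}\,\pi)/\zeta(2)$, because the Kirillov norms at $S$ are invariant and equal to $1$.

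Note that $DQ^{1/4}\preccurlyeq N_0$. Also $|\Pi|\preccurlyeq N_0$, by (2) and (9).

**Lemma 4.** *If $\pi$ is not dihedral, then $\omega_\pi\preccurlyeq1/N_0$. There are $\preccurlyeq D$ dihedral forms in $\Pi$, and their total harmonic weight is $\preccurlyeq D/N_0$.*

*Proof.* We use the argument of [GHL]. Let $L(s)$ be one of our entire $L$-functions. Suppose that $L^{m+1}$ divides a product $\mathcal D$ of such functions, that $\log\mathcal D$ has non-negative coefficients, and that the only pole of $\mathcal D/L^{m+1}$ is at $1$, of order $m$. Hadamard factorisation gives
$$(m+1)\sum_\varrho\Re\frac1{s-\varrho}\le\frac m{s-1}+O(\mathcal L)\qquad(1<s\le2),$$
where $\varrho$ runs over the non-trivial zeros of $L$.

It follows that $L$ has no zero with $|\varrho-1|\le c/\mathcal L$, for a small absolute $c$. The sum is $O(\mathcal L)$ at $s_1=1+1/\mathcal L$. By termwise comparison it is $O(\mathcal L)$ throughout $[1,s_1]$. Thus $L'/L\ll\mathcal L$ there, and Lemma 2(a) gives
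$$L(1)^{-1}\ll L(s_1)^{-1}\preccurlyeq1.$$

For non-dihedral $\pi$, take $\mathcal D=\zeta^2L(\mathrm{Ad}\,\pi)^3L(\mathrm{Sym}^4\pi)$. The last two functions are entire by [GJ] and [KS]. This proves the first assertion.

A dihedral form in $\Pi$ has level one. It is induced from an unramified Hecke character $\phi$ of a CM extension $K/F$ that is unramified at all finite places. There are at most $h_F^+\le2^dh_F$ such fields $K$, and each has $h_K\preccurlyeq D$.

For given $K$, the restriction of $\phi$ to $\mathbb A_F^\times$ is prescribed, and there are $2^d$ possible infinity types. The kernel of $\mathrm{Cl}_F\to\mathrm{Cl}_K$ has order at most $2$, so there are at most $2^{d+1}h_K/h_F$ characters. This gives $\preccurlyeq D$ forms in all.

For such a form, $L(\mathrm{Ad}\,\pi)=L(\chi_{K/F})L(\xi)$, where $\xi=\phi/\phi^c$ has non-zero angular type and $L(\bar\xi)=L(\xi)$. Taking $\mathcal D=\zeta_K^3L(\xi)^4L(\xi^2)^2$ gives $L(1,\xi)^{-1}\preccurlyeq1$. The relative class number formula gives $L(1,\chi_{K/F})^{-1}\preccurlyeq D^{1/2}h_F/h_K$. Each $K$ therefore contributes harmonic weight $\preccurlyeq D^{1/2}/N_0$, and $h_F^+\preccurlyeq D^{1/2}$. ∎

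### 10.2 The natural average

Let $L^\sharp(s,\pi)=\sum a_\pi(\mathfrak n)N\mathfrak n^{-s}$ be the part of $L(s,\mathrm{Ad}\,\pi)$ supported on primes of norm greater than $\mathcal L$. Put
$$V(z)=\frac1{2\pi i}\int_{(1)}z^{-s}Q^{\eta_0s^2}\frac{ds}s,\qquad S_\pi(X)=\sum_{\mathfrak n}\frac{a_\pi(\mathfrak n)}{N\mathfrak n}V\Big(\frac{N\mathfrak n}X\Big).$$
The function $V$ decreases from $1$ to $0$. For fixed $j>0$ it satisfies $V(z)-\mathbf 1_{z<1}\preccurlyeq\min(z,1/z)^j$. The next lemma is proved in the appendix.

**Lemma 5.** *There is a set $\mathcal E\subset\Pi$, containing the dihedral forms, with $|\mathcal E|\preccurlyeq DQ^{1/10}$, outside which $L^\sharp(1,\pi)=S_\pi(Q^{1/50})+o(1)$ uniformly.*

**Proposition 8.** *Put $R_\pi=1/(N_0w_\pi)$. Then*
$$\sum_{\pi\notin\mathcal E}w_\pi(R_\pi-1)^2=o(1),\qquad\sum_{\pi\in\Pi}|w_\pi-N_0^{-1}|=o(1).$$
*In particular $|\Pi|\sim N_0$.*

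*Proof.* We have $\sum_{N\mathfrak p>\mathcal L}N\mathfrak p^{-2}\ll d/\mathcal L=o(1)$. So (22) gives $R_\pi=(1+o(1))L^\sharp(1,\pi)$.

Since $a_\pi(\mathfrak n)=\sum_{\mathfrak{ab}^2=\mathfrak n}\lambda_\pi(\mathfrak a^2)$, we can write
$$S_\pi(Q^{1/50})-1=\sum_{1<N\mathfrak a\le Q^{1/40}}b_{\mathfrak a}\frac{\lambda_\pi(\mathfrak a^2)}{N\mathfrak a}+o(1).$$
Here $b_{\mathfrak a}\ll1$ is independent of $\pi$, and every prime factor of $\mathfrak a$ has norm greater than $\mathcal L$. By (9), the mean square of this sum for the weights $w_\pi$ is $\sum b_{\mathfrak a}^2N\mathfrak a^{-2}+o(1)=o(1)$. With Lemma 5, this proves the first assertion.

By Cauchy–Schwarz, the forms outside $\mathcal E$ contribute $o(1)$ to the second sum. By Lemma 4 and (15), those in $\mathcal E$ contribute $\preccurlyeq DQ^{1/10}/N_0\preccurlyeq Q^{-3/20}$. ∎

*Proof of Theorems 1 and 2.* Combine Proposition 8 with (19) and (20). Recall that $\Delta=\theta-2\delta$, with $\delta$ arbitrarily small. ∎

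*Proof of Theorem 3.* By Propositions 7 and 8,
$$\frac1{N_0}\sum_{\pi\notin\mathcal E}\operatorname{ord}\pi\le\Big(\sum_{\pi\notin\mathcal E}w_\pi R_\pi^2\Big)^{1/2}\Big(\sum w_\pi(\operatorname{ord}\pi)^2\Big)^{1/2}\ll1.$$
Jensen's formula and (2) give $\operatorname{ord}\pi\ll\mathcal L$, so $\mathcal E$ contributes $o(1)$. ∎

*Proof of Corollary 1.* By the Jacquet–Langlands correspondence, $J$ is isogenous to $\prod A_\pi$. The product runs over Galois orbits of newforms of parallel weight two, trivial central character and conductor $\mathfrak q$. The dimension of $A_\pi$ is the size of the orbit, and its $L$-function is the product of those in the orbit.

Here either $d$ is odd or $\mathfrak q\ne\mathcal O_F$. So Zhang's theorem [Z, Theorem A] applies: if $\operatorname{ord}\pi\le1$, then $\operatorname{rank}A_\pi(F)=\operatorname{ord}\pi\cdot\dim A_\pi$.

In weight two, $\theta\ge\frac12-o(1)$. If $\mathfrak q=\mathcal O_F$, then $\varepsilon=-1$, and we use $19/27>0.7$. Otherwise half of the choices of $(\chi_v)$ give each sign, and each choice gives $(1+o(1))N_0$ forms. We then use $19/54>0.35$ and $1/6>0.16$. The upper bound is Theorem 3. ∎

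## 11. Appendix: a density estimate

We prove Lemma 5 by the methods of [DK] and [KM], keeping the dependence on $F$. Below, $\sum'$ runs over the non-dihedral forms in $\Pi$. The symbol $\sum^\flat$ runs over squarefree ideals with no prime factor of norm at most $\mathcal L$.

• **A large sieve.** For a sufficiently large fixed $A$, and any fixed $A'>A$,
$${\sum_\pi}'\Big|{\sum_{Q^A\le N\mathfrak m\le Q^{A'}}}^{\!\!\!\flat}\ \frac{b_{\mathfrak m}a_\pi(\mathfrak m)}{N\mathfrak m}\Big|^2\preccurlyeq D^{1/2}\sum\frac{|b_{\mathfrak m}|^2}{N\mathfrak m}.\tag{23}$$
By duality, it suffices to bound the absolute row sums of the matrix
$${\sum_{\mathfrak m}}^\flat\frac{a_\pi(\mathfrak m)a_{\pi'}(\mathfrak m)}{N\mathfrak m}\Big(V\Big(\frac{N\mathfrak m}{Q^{A'+1}}\Big)-V\Big(\frac{N\mathfrak m}{Q^{A-1}}\Big)\Big).$$

The associated Dirichlet series is $L(s,\mathrm{Ad}\,\pi\times\mathrm{Ad}\,\pi')$ times an Euler product. By Lemma 2(c), that product is $\preccurlyeq1$ on $\Re s\ge1-\alpha$. Move the contour to this line. The Gaussian absorbs the factor $(2+|s|)^{O(d)}$ in (2), so the remaining integral is at most $Q^{O(1)-\alpha A}$. This is negligible even after summing over $\pi'$.

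A residue arises only when $\mathrm{Ad}\,\pi\cong\mathrm{Ad}\,\pi'$, and it is $\preccurlyeq1$. In that case $\pi'\cong\pi\otimes\chi$ by [R, Theorem 4.1.2], and $\chi^2=1$. Since both conductors are squarefree, $\chi$ is unramified at every finite place. There are at most $h_F^+\preccurlyeq D^{1/2}$ such characters. This proves (23).

• **Shortening the series.** A contour shift using (2) and Lemma 2(c) gives $L^\sharp(1,\pi)=S_\pi(Q^{A_1})+o(1)$, for a large fixed $A_1$. Thus $L^\sharp(1,\pi)-S_\pi(Q^{1/50})=U_\pi+o(1)$, where
$$U_\pi=\sum_{Q^{1/100}\le N\mathfrak n\le Q^{A_1+1}}b_{\mathfrak n}\frac{a_\pi(\mathfrak n)}{N\mathfrak n},$$
and $|b_{\mathfrak n}|\le1$ is independent of $\pi$.

Fix an integer $j\ge200A$ and expand $U_\pi^j$. Write each index as $\mathfrak n_i=\mathfrak b_i\mathfrak m_i$, where $\mathfrak b=\prod\mathfrak b_i$ is squarefull, $\mathfrak m=\prod\mathfrak m_i$ is squarefree, and $(\mathfrak b,\mathfrak m)=1$.

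By the Ramanujan bound, the terms with $N\mathfrak b>Q^A$ contribute $\preccurlyeq Q^{-A/3}$. For large $A$, this is negligible in mean square over $\Pi$.

In the other terms, $N\mathfrak m\ge Q^A$ and $\prod a_\pi(\mathfrak m_i)=a_\pi(\mathfrak m)$. For each tuple $(\mathfrak b_i)$, bound $\prod a_\pi(\mathfrak b_i)$ trivially and apply (23), whose coefficients are now $\preccurlyeq1$. Minkowski's inequality over the tuples gives
$${\sum_\pi}'|U_\pi|^{2j}\preccurlyeq D^{1/2}.$$
Hence $|U_\pi|\le Q^{-1/(20j)}$ for all but $\preccurlyeq D^{1/2}Q^{1/10}$ non-dihedral forms. Adding the dihedral forms counted in Lemma 4 proves Lemma 5. ∎

## References

[BF] O. Balkanova, D. Frolenkov, *Moments of $L$-functions and the Liouville–Green method*, J. Eur. Math. Soc. 23 (2021).

[Bl] D. Blasius, *Hilbert modular forms and the Ramanujan conjecture*, in Noncommutative Geometry and Number Theory, Vieweg, 2006.

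[CHH] M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. reine angew. Math. 387 (1988).

[CS] J. B. Conrey, K. Soundararajan, *Real zeros of quadratic Dirichlet $L$-functions*, Invent. Math. 150 (2002).

[CT] Cureton, Thorner, *A quasi-Riemann hypothesis for Dedekind zeta functions*, preprint, hexagon:2610.00200v2 (2026).

[DK] W. Duke, E. Kowalski, *A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations*, Invent. Math. 139 (2000).

[GHL] D. Goldfeld, J. Hoffstein, D. Lieman, *An effective zero-free region*, appendix, Ann. of Math. 140 (1994).

[GJ] S. Gelbart, H. Jacquet, *A relation between automorphic representations of GL(2) and GL(3)*, Ann. Sci. ÉNS 11 (1978).

[Gr] R. P. Groenewegen, *An arithmetic analogue of Clifford's theorem*, J. Théor. Nombres Bordeaux 13 (2001).

[IS] H. Iwaniec, P. Sarnak, *The non-vanishing of central values of automorphic $L$-functions and Landau–Siegel zeros*, Israel J. Math. 120 (2000).

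[J] H. Jacquet, *Sur un résultat de Waldspurger*, Ann. Sci. ÉNS 19 (1986).

[KM] E. Kowalski, P. Michel, *The analytic rank of $J_0(q)$ and zeros of automorphic $L$-functions*, Duke Math. J. 100 (1999).

[KMV] E. Kowalski, P. Michel, J. VanderKam, *Non-vanishing of high derivatives of automorphic $L$-functions at the center of the critical strip*, J. reine angew. Math. 526 (2000).

[KS] H. Kim, F. Shahidi, *Cuspidality of symmetric powers with applications*, Duke Math. J. 112 (2002).

[O] OpenAI, *The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$*, preprint (2026).

[R] D. Ramakrishnan, *Modularity of the Rankin–Selberg $L$-series, and multiplicity one for SL(2)*, Ann. of Math. 152 (2000).

[T] D. Trotabas, *Non annulation des fonctions $L$ des formes modulaires de Hilbert en le point central*, arXiv:0809.5031.

[WYZ] Z. Wei, L. Yang, S. Zhao, *Relative trace formula and uniform non-vanishing of central $L$-values of Hilbert modular forms*, arXiv:2410.09593.

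[Z] S.-W. Zhang, *Heights of Heegner points on Shimura curves*, Ann. of Math. 153 (2001).
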